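# Exact ion stacking: conservation laws and binary scaling from arbitrary proton–proton generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm that stacks final states from arbitrary proton–proton generators into proton–nucleus and nucleus–nucleus events. Every event conserves four-momentum, baryon number and electric charge, and no nucleon gives up more light-cone momentum than it carries. Under an explicit condition, a user-selected part of every sub-collision nevertheless keeps exactly its input distribution, without correction weights. Binary scaling then holds identically in each collision geometry. We verify the condition for all sufficiently rare hard processes away from the kinematic end point, and give an exact rule for embedding a signal. The results are analytic, and no implementation or simulation is reported.

**METHOD SUMMARY**

*Nature of problem:* Sub-collisions that share a nucleon compete for its momentum. Independent stacking violates conservation laws, while discarding sub-collisions that do not fit distorts inclusive spectra.

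*Solution method:* Momentum-expensive sub-events are proposed in excess. The excess is thinned so that it cancels the veto loss at every point of phase space. Beam remnants are then constructed in closed form.

*Restrictions:* The input events are independent and unweighted. Nuclear binding and Fermi motion are neglected. Exactness of the distributions requires condition (7).

## 1. Introduction

Proton–proton (*pp*) event generators are far better constrained than models of nuclear collisions, which makes it attractive to build a nuclear event out of *pp* events. Such a construction should meet two requirements. Each event should obey the conservation laws. In addition, when no nuclear effect has been put in, inclusive hard cross sections should scale with the number of sub-collisions. The usual ways of enforcing the first requirement spoil the second.

Existing approaches fall into two groups. The first treats the *pp* generator as a black box. The PISTA program of Bellm and Bierlich [1] stacks hadronized events from any generator, and omits a sub-event if a participant would exceed its longitudinal momentum. This enforces an inequality rather than a conservation law, and it changes the distribution of the stacked sub-events.

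The second group imposes conservation inside a particular model. Angantyr [2] takes recoil from the Pythia beam remnants, and retries or discards secondary interactions that do not fit. X-SCAPE [3] subtracts hard partons from the hot spots of its initial state, and has recently been extended to several hard collisions per event [4]. The compatibility of energy sharing with binary scaling has been studied most closely in Gribov–Regge theory [5,6]. In EPOS4, energy sharing alone reduces the high-$p_\perp$ yield in *PbPb* to about 0.2 of the scaled value. Scaling is restored above a saturation scale by dividing by a parametrized deformation function [6]. That is the closest physical precedent for the compensation used here.

The method of this paper uses only final-state particles, as PISTA does, and has the following properties.

- The selected part of every sub-collision has exactly its input distribution (Theorem 1).
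- Four-momentum, baryon number and charge are conserved in every event (Theorem 2).
- Embedded signals reproduce the corresponding minimum bias events, including correlations with the background (Theorem 3).
- The condition needed for exactness follows from simple moment bounds, one of which is asymptotically optimal (Theorem 4).

To our knowledge, no earlier event construction has been shown to combine the first two properties for arbitrary input generators.

Several tools are borrowed. The veto rule is that of Bansal et al. [7] for packing problems, and is an example of contention resolution [8]. Thinning to reach prescribed acceptance probabilities is known as attenuation [9], and its combination with Bernoulli factories is discussed in ref. [10]. The existence of variables with given marginals and a constrained sum is studied under the name joint mixability [11].

## 2. Structure of the method

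An event is built in three stages.

1. A Glauber calculation determines which nucleons collide.
2. One sub-event is selected for each sub-collision, subject to a momentum budget for each nucleon.
3. A remnant is attached to each participant.

From each input event the user selects a set of final-state particles, called its **core**. It may consist of all particles in a detector acceptance. It may also be empty unless the event belongs to some class of hard processes. Core particles are never modified, and it is their distribution that is preserved. By a *sub-event* we mean an input event together with its core.

## 3. Glauber calculation

Any Glauber model may be used, with or without cross-section fluctuations. Its output is a list of $N_{\rm sub}$ sub-collisions $e$, each a distinct pair of one projectile and one target nucleon. We write $e\ni v$ if nucleon $v$ takes part in $e$, and $\nu_v$ for the number of such sub-collisions. The geometry is held fixed until section 5.

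Each $e$ reads independent sub-events $\omega$ from a pipe with distribution $\mu_e$. This distribution may depend on $e$ and on the geometry. The primary, secondary and hardest-of-$N$ sub-events of ref. [1] are therefore all allowed.

### 3.1 Loads and budgets

We use $p^\pm=E\pm p_z$ in the nucleon–nucleon rest frame. A projectile nucleon has $p^+=P$ and a target nucleon has $p^-=P$, with $P\simeq\sqrt{s_{NN}}$.

Let a core have four-momentum $C$, baryon number $N_B$ and charge $Q$. Its **recoil set** consists of

- $|N_B|$ neutrons or antineutrons and $|Q|$ charged pions, all with zero transverse momentum, chosen to cancel $N_B$ and $Q$;
- $\lceil |C_\perp|/q_0\rceil$ neutral pions sharing the transverse momentum $-C_\perp$ equally, where $q_0$ is any soft scale.

Let $\kappa$ be the sum of the transverse masses in the recoil set, and $m_N$ the neutron mass. The **load** of the sub-event on nucleon $v$ is

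$$
x_{ev}(\omega)=\frac{C^\pm+2(m_N+\kappa)}{P}, \tag{1}
$$

with the upper sign for the projectile. The second term reserves momentum for the remnants. The selected sub-events $\omega_e$ must satisfy the **budget**

$$
\sum_{e\ni v}x_{ev}(\omega_e)\le 1\qquad\text{for every participant } v. \tag{2}
$$

### 3.2 Light and heavy sub-events

For each $e$, choose a set of **light** sub-events, with probability $p_e>0$, on which the two loads are bounded by numbers $\ell_{ev}$. All other sub-events are **heavy**. For example, one may take the light sub-events to be those with empty core, so that $\ell_{ev}=2m_N/P$.

We require $c_v=1-\sum_{e\ni v}\ell_{ev}>0$ and define the excess load

$$
w_{ev}(\omega)=\frac{\max\{x_{ev}(\omega)-\ell_{ev},\,0\}}{c_v}.
$$

It vanishes for light sub-events. Since $x_{ev}\le \ell_{ev}+c_vw_{ev}$, the budget follows from

$$
\sum_{e\ni v}w_{ev}(\omega_e)\le1 . \tag{3}
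$$

A sub-event is **admissible** if $w_{ev}\le1$ at both of its nucleons.

## 4. Merging sub-events

The difficulty is already visible in a proton–deuteron collision with two sub-collisions. Suppose each is hard with probability $h$, in which case it takes 60% of the proton's momentum, and that it otherwise takes a negligible amount. Binary scaling requires $2h$ hard sub-collisions on average. If the second is dropped or redrawn whenever both are hard, the average becomes $2h-h^2$.

The missing $h^2$ can only be placed in events where neither draw was hard. An exact method must therefore sometimes replace a light sub-event by a heavy one.

### 4.1 Combination of events

Fix a parameter $0<\alpha<1$ and put $g_e=\alpha p_e$.

**Step 1: propose.** Independently for each $e$, read sub-events from its pipe. Stop at a heavy one. After a light one, continue with probability $\alpha$ and otherwise stop. Call the first sub-event read $\omega_e^0$ and the last one the *candidate* $\gamma_e$. Let $n_e\ge0$ be the number read before the candidate.

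**Step 2: approve.** Nucleon $v$ vetoes a heavy candidate with $d=w_{ev}(\gamma_e)>0$ if

$$
d+\sum_{f\ni v,\ f\ne e}w_{fv}(\gamma_f)\,\mathbf 1\big[w_{fv}(\gamma_f)\ge d\big]>1 . \tag{4}
$$

The candidate is *approved* if neither of its nucleons vetoes it. Every candidate enters the sum, whether or not it is eventually used.

**Step 3: thin.** Let $r_e(\omega)$ be the probability that $\omega$ would be vetoed as the candidate of $e$, averaged over step 1 for the other sub-collisions. A heavy candidate *passes* if $n_e$ independent coins all show heads, each with probability

$$
t_e(\gamma_e)=\min\{1,\ r_e(\gamma_e)/g_e\}. \tag{5}
$$

In particular, it always passes when $n_e=0$.

**Step 4: select.** If the candidate is heavy, is approved and passes, set $\omega_e=\gamma_e$. Otherwise set $\omega_e=\omega_e^0$ if that sub-event is light. If it is not, read the pipe until a light sub-event appears and use that one.

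Approval does not depend on step 3, so the definition of $r_e$ is not circular. Appendix A shows how to produce the coins exactly without knowing $\mu_e$, $p_e$ or $r_e$.

For heavy $\omega$, step 1 gives

$$
\Pr(n_e=n,\ \gamma_e\in d\omega)=g_e^{\,n}\,\mu_e(d\omega). \tag{6}
$$

The extra proposals can cover the losses provided that

$$
r_e(\omega)\le g_e\qquad\text{for every $e$ and every heavy $\omega$.} \tag{7}
$$

**Theorem 1.** *The selected sub-events always satisfy the budget (2). If (7) holds, then for every $e$:*

*(a) $\omega_e$ has exactly the distribution $\mu_e$;*

*(b) the first draw $\omega_e^0$ is replaced with probability $2\int_{\rm heavy}r_e\,d\mu_e$;*

*(c) steps 1 and 4 read at most $1/(1-\alpha)$ sub-events on average.*

*Proof.* Fix $v$ and consider its selected sub-events with positive excess load. All of them are approved candidates. If there are none, (3) is trivial. Otherwise take one with the smallest excess load $d$. Each of the others appears in its sum (4), and it was not vetoed. This proves (3), and hence (2).

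(a) Approval of a given $\omega$ depends only on the other candidates. It is thus independent of $n_e$ and of the coins of $e$. By (5) and (6), for heavy $\omega$,

$$
\Pr(\omega_e\in d\omega)
=(1-r_e)\sum_{n\ge0}(g_et_e)^n\,\mu_e(d\omega)
=\frac{1-r_e(\omega)}{1-\min\{r_e(\omega),g_e\}}\,\mu_e(d\omega). \tag{8}
$$

Under (7) the prefactor is one. It follows that $\omega_e$ is light with probability $p_e$.

No decision in the algorithm depends on which light sub-event was read, because all light sub-events have zero excess load. A light output therefore has the distribution $\mu_e$ conditioned on being light. Together with (8), this proves (a).

(b) A heavy first draw is vetoed with total probability $\int_{\rm heavy}r_e\,d\mu_e$. A light first draw is replaced when a candidate with $n_e\ge1$ is selected, which has probability

$$
\int_{\rm heavy}(1-r_e)\sum_{n\ge1}r_e^{\,n}\,d\mu_e=\int_{\rm heavy}r_e\,d\mu_e .
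$$

(c) Step 1 reads $1/(1-g_e)$ sub-events on average. Step 4 reads the pipe with probability at most $g_e(1-p_e)$, and then needs $1/p_e$ draws on average. The total is at most

$$
\frac1{1-\alpha p_e}+\alpha(1-p_e)
\le\frac1{1-\alpha p_e}+\frac{\alpha(1-p_e)}{(1-\alpha)(1-\alpha p_e)}
=\frac1{1-\alpha}.\qquad\square
$$

Equation (8) also describes what happens if (7) fails for some sub-events. The rate of every heavy $\omega$ with $r_e(\omega)\le g_e$ remains exact, and the others are suppressed by the known factor $(1-r_e)/(1-g_e)$.

### 4.2 Momentum conservation

Assign each particle in a recoil set to one of the two nucleons of its sub-collision, by any rule. The **remnant** of participant $v$ consists of that nucleon, at zero transverse momentum, and the recoil particles assigned to it. All particles in the remnant are given a common rapidity $y_v$. Let $T_v$ be the sum of their transverse masses, so that the remnant has $p^\pm=T_ve^{\pm y_v}$.

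**Theorem 2.** *For any cores satisfying (2), the rapidities (11) are real. With them, the cores, remnants and spectators form an on-shell final state with exactly the incoming four-momentum, baryon number and charge.*

*Proof.* A core and its recoil set together carry no transverse momentum, baryon number or charge. Every incoming nucleon appears once, as a spectator or in its remnant. Only $p^+$ and $p^-$ remain to be balanced.

Put $W_v=P-\sum_{e\ni v}C_e^\pm$, with the sign as in (1). The budget gives

$$
W_v\ \ge\ 2\sum_{e\ni v}(m_N+\kappa_e)\ \ge\ 2T_v . \tag{9}
$$

Let $K=\sum_e(m_N+\kappa_e)$. Each sub-collision has one nucleon on each side. On either side, therefore, $\sum_vW_v\ge2K$ and $\sum_vT_v\le K$. Define the sums over participants

$$
X^+=\sum_{\rm proj}W_v,\quad X^-=\sum_{\rm proj}\frac{T_v^2}{W_v},\qquad
Y^-=\sum_{\rm targ}W_v,\quad Y^+=\sum_{\rm targ}\frac{T_v^2}{W_v}.
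$$

By (9), $X^-\le K/2\le Y^-/4$, and likewise $Y^+\le X^+/4$.

Let $D^\pm$ be the total light-cone momenta of the incoming participants minus those of the cores. Then $D^+\ge X^+$ and $D^-\ge Y^-$. With $M_X^2=X^+X^-$, $M_Y^2=Y^+Y^-$ and $\hat s=D^+D^-$, we obtain

$$
M_X+M_Y\le\sqrt{X^+Y^-}\le\sqrt{\hat s}. \tag{10}
$$

The two groups of remnants are thus at or above threshold, and standard two-body kinematics applies. By (10),

$$
\Delta=\sqrt{(\hat s-M_X^2-M_Y^2)^2-4M_X^2M_Y^2}
$$

is real, and the two numbers

$$
a_+=\frac{\hat s+M_X^2-M_Y^2+\Delta}{2D^-X^+},\qquad
a_-=\frac{\hat s+M_Y^2-M_X^2+\Delta}{2D^+Y^-}
$$

are positive. Set

$$
y_v=\ln\frac{a_+W_v}{T_v}\ \ \text{(projectile)},\qquad
y_v=-\ln\frac{a_-W_v}{T_v}\ \ \text{(target)}. \tag{11}
$$

Using $(\hat s+M_Y^2-M_X^2)^2-\Delta^2=4\hat sM_Y^2$, the total $p^+$ of the remnants is

$$
a_+X^++\frac{Y^+}{a_-}
=\frac{D^+}{2\hat s}\Big[(\hat s+M_X^2-M_Y^2+\Delta)+(\hat s+M_Y^2-M_X^2-\Delta)\Big]=D^+ .
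$$

By symmetry their total $p^-$ is $D^-$. $\square$

This stage never rejects an event, so it cannot reintroduce a bias.

Theorem 2 uses only the budget. After step 4 one may therefore append further particles to the sub-collisions, as long as the recomputed loads satisfy (2). A soft background built as in ref. [1] can be added in this way. It is covered by Theorem 2 but not by Theorem 1, and it leaves the original cores unchanged.

### 4.3 Adding a signal process

Let $\mathcal S$ be a set of heavy sub-events with $\mu_e(\mathcal S)=\sigma_{\rm sig}/\sigma_{NN}$ for every $e$. Suppose a signal generator samples $\mu_e$ conditioned on $\mathcal S$. A signal is embedded as follows.

1. Choose $e$ uniformly, draw a signal sub-event $\omega$, and make it the candidate of $e$.
2. Propose candidates for the other sub-collisions. Repeat the proposals for all those sharing a nucleon with $e$ until $\omega$ is approved.
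3. Set $\omega_e=\omega$ and complete the other sub-collisions as before.

**Theorem 3.** *Assume (7). For any bounded function $F$ of the complete event and a marked sub-collision,*

$$
\Big\langle\sum_e\mathbf 1[\omega_e\in\mathcal S]\,F(\text{event},e)\Big\rangle_{\rm min.\,bias}
=\frac{N_{\rm sub}\,\sigma_{\rm sig}}{\sigma_{NN}}\ \big\langle F\big\rangle_{\rm embedded}. \tag{12}
$$

*The mean number of attempts in item 2 is at most $1/(1-\alpha)$.*

*Proof.* Let $\xi$ collect the random input of all sub-collisions other than $e$, and let $\Pi$ be its distribution. Summing over $n_e$ as in (8), but without averaging over $\xi$, gives

$$
\Pr(\omega_e\in d\omega,\ \xi\in d\xi)
=\mu_e(d\omega)\ \frac{\mathbf 1[\xi\text{ approves }\omega]\ \Pi(d\xi)}{1-r_e(\omega)} .
$$

The second factor is $\Pi$ conditioned on approval, which is what the embedding samples. The other sub-collisions depend on $e$ only through its candidate $\omega$. Integrating over $\mathcal S$ and summing over $e$ gives (12). Each attempt succeeds with probability $1-r_e(\omega)\ge1-\alpha$. $\square$

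The prefactor in (12) is the weight used in ref. [1], where the signal is placed in the most central sub-collision. With the uniform choice and the conditioning above, that weight is correct for all joint observables of signal and background.

### 4.4 Tuning

It remains to choose $\alpha$ so that (7) holds. Put $p=\min_ep_e$, and for each nucleon define

$$
S_0=\sum_{e\ni v}(1-p_e),\qquad S_1=\sum_{e\ni v}\langle w_{ev}\rangle,\qquad S_2=\sum_{e\ni v}\langle w_{ev}^2\rangle ,
$$

with averages taken in the input distributions.

**Theorem 4.** *Let all sub-events be admissible. Then $r_e\le g_e/2$, and in particular (7) holds, in each of the following cases. The inequalities are required at every nucleon with $\nu_v\ge2$.*

*(i) $\alpha=1/2$ and $S_0\le p/16$.*

*(ii) $\alpha=1/2$ and $S_1\le p/32$.*

*(iii) $\alpha=\delta/2$, $S_1\le1-\delta$ and $S_2\le p\,\delta^3/128$, for a fixed $0<\delta<1$.*

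*Proof.* A nucleon with $\nu_v=1$ never vetoes an admissible candidate. For any other nucleon, put $\lambda=1/(1-\alpha)$. We claim that its probability of vetoing a given admissible candidate is at most

$$
\min\Big\{\lambda S_0,\ \ 2\lambda S_1,\ \ \frac{4\lambda S_2}{(1-\lambda S_1)^2}\Big\}, \tag{13}
$$

where the last entry applies if $\lambda S_1<1$.

Let $Z=\sum_{f\ni v,\,f\ne e}w_{fv}(\gamma_f)$. By (6), the distribution of $\gamma_f$ on heavy sub-events is at most $\lambda\mu_f$. The candidates are independent, so $\langle Z\rangle\le\lambda S_1$ and ${\rm Var}\,Z\le\lambda S_2$.

Since $0<d\le1$, a veto in (4) has two consequences: some other candidate has excess load at least $d$, and $Z>1-d$.

The first consequence requires another heavy candidate, which gives the bound $\lambda S_0$. Together the two imply $Z\ge\max\{d,1-d\}\ge1/2$, and Markov's inequality gives $2\lambda S_1$. This is the usual knapsack estimate [7,8].

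For the last entry, put $\theta=(1-\lambda S_1)/2$. If $d\ge\theta$, some other candidate has excess load at least $\theta$. By the union bound and Markov's inequality for $w^2$, this has probability at most $\lambda S_2/\theta^2$. If $d<\theta$, then $Z>1-\theta\ge\langle Z\rangle+\theta$, and Chebyshev's inequality gives the same bound. This proves (13).

Now add the bounds for the two nucleons of $e$. In cases (i) and (ii) each is at most $p/8$, so $r_e\le p/4\le g_e/2$. In case (iii) each is at most

$$
\frac{4(1-\alpha)S_2}{(1-\alpha-S_1)^2}\le\frac{16S_2}{\delta^2}\le\frac{p\delta}{8},
$$

so $r_e\le p\delta/4\le g_e/2$. $\square$

These conditions can be compared with what any method must require. Suppose that $\ell_{ev}$ is the smallest possible load, as it is when the light sub-events have empty cores. Then (2) and (3) are equivalent. Any joint distribution with marginals $\mu_e$ that respects the budget must have admissible sub-events. Averaging (3) shows that it must also have $S_1\le1$.

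Case (ii) is within a factor $32/p$ of this limit, whatever the tails of the loads. Case (iii) reaches the limit as $S_2\to0$ at fixed $p$. Its threshold of one therefore cannot be raised by any algorithm that respects the same budgets.

Some condition beyond $S_1\le1$ is unavoidable. Take three sub-collisions at one nucleon, each with $w=0.51$ with probability $0.4$, and $w=0$ otherwise. Then $S_1=0.612$. However, the marginals demand $1.2$ heavy sub-events on average, and at most one fits.

## 5. Reading out results

### 5.1 Minimum bias results

Under (7), Theorem 1 gives, for every integrable observable $O$ of a sub-event,

$$
\Big\langle\sum_eO(\omega_e)\Big\rangle=\sum_e\int O\,d\mu_e . \tag{14}
$$

For hard processes, the hypothesis can be verified without any knowledge of the generator beyond a cross section.

**Corollary 5.** *Let all sub-collisions use the same generator, and let $\nu_v\le\nu$ with $2\nu m_N<P$. Let $\mathcal H$ be any class of pp events whose cross section and loads satisfy*

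$$
\sigma_{\mathcal H}\le\frac{\sigma_{NN}}{16\nu+1},\qquad x_{ev}\le1-\frac{2(\nu-1)m_N}{P}.
$$

*Give the events outside $\mathcal H$ empty cores, declare them light, and take $\alpha=1/2$. Then all output events obey the conservation laws. In each geometry, the inclusive distribution of sub-events in $\mathcal H$ is exactly $N_{\rm sub}$ times that in pp. If $\nu=\max\{A,B\}$ for mass numbers $A$ and $B$, then, fully differentially,*

$$
d\sigma^{AB}_{\mathcal H}=AB\ d\sigma^{pp}_{\mathcal H}. \tag{15}
$$

*Proof.* With $\ell_{ev}=2m_N/P$, the bound on the loads implies admissibility. Put $h=\sigma_{\mathcal H}/\sigma_{NN}$. Then $p=1-h$ and $S_0\le\nu h\le(1-h)/16$. Theorem 4(i) applies, and so do Theorem 2 and (14).

If $\nu=\max\{A,B\}$, every geometry is covered. The mean collision probability of each of the $AB$ nucleon pairs integrates over impact parameter to $\sigma_{NN}$. Hence $\int d^2b\,\langle N_{\rm sub}\rangle=AB\,\sigma_{NN}$, which gives (15). $\square$

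As an example, take $\sqrt{s_{NN}}=5.02$ TeV and $\sigma_{NN}\ge60$ mb. The choice $\nu=208$ covers every *pPb* and *PbPb* geometry, for any class with $\sigma_{\mathcal H}\le18\ \mu$b and loads up to $0.92$. This is far above the cross sections for $W$ and $Z$ production. For geometries with $\nu\le30$, the limits are $0.12$ mb and $0.98$. Any appended background should be drawn from outside $\mathcal H$, to avoid double counting.

The effect of conservation appears in the correlations between sub-collisions. For distinct $e_1,\dots,e_k$ and heavy $\omega_1,\dots,\omega_k$, performing the sum in (8) for each $e_i$ gives

$$
\Pr(\omega_{e_i}\in d\omega_i,\ i=1,\dots,k)
=\mathcal A(\omega_1,\dots,\omega_k)\prod_{i=1}^k\frac{\mu_{e_i}(d\omega_i)}{1-r_{e_i}(\omega_i)} .
$$

Here $\mathcal A$ is the probability that all $k$ are approved when proposed together. The correlations are local. Two selected sub-events are independent unless their sub-collisions share a nucleon, or each share a nucleon with a common third sub-collision.

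### 5.2 Results with an embedded jet

By (12), the spectrum of an embedded jet process is that of the signal generator in every geometry. A deviation from binary scaling of its cores in classes of event activity is therefore entirely a selection effect. This gives a baseline for centrality studies in which the stacking causes no inclusive suppression.

A signal may also come from a generator with medium effects, such as JEWEL [12]. Identity (12) then has no minimum bias counterpart. However, bound (13) holds for any admissible candidate. Under the conditions of Theorem 4, the embedding of an admissible signal still terminates, leaves the signal distribution unchanged and obeys the conservation laws.

## 6. Conclusions

We have shown that generator-independent stacking can conserve four-momentum and charges in every event while preserving the distribution of each core exactly. Binary scaling then needs no fitted correction and no asymptotic limit in $p_\perp$. Signals can be embedded exactly, and the sufficient condition on the mean load is asymptotically the best possible.

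The results have limits. The correlations between sub-collisions are one consistent choice and are not derived from QCD. The remnants are minimal, and are not meant to describe the fragmentation region. For cores containing all soft particles in a wide acceptance, condition (7) must be checked for the generator at hand, and it can fail. An implementation and a comparison with data remain to be done.

## Appendix A. Exact coins for the thinning step

**Stored samples.** If each pipe samples a finite library, $p_e$ and the candidate distributions are known. The remaining sub-collisions at the two nucleons $u,v$ of $e$ are distinct, so the two vetoes are independent and $1-r_e=(1-r_{eu})(1-r_{ev})$. If loads are defined by rounding up to a grid, each factor is a finite convolution of the terms in (4). No further generator calls are needed.

**Event streams.** Suppose instead that the pipes can only be sampled. We use the following result of Huber [13, Theorem 1]. Let $c>1$ and $\epsilon>0$ be known, and let a coin have unknown heads probability $z$ with $cz\le1-\epsilon$. Then a coin with heads probability exactly $cz$ can be produced from at most $9.5\,c/\epsilon$ flips on average.

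**Proposition 6.** *Suppose $\alpha\le1/2$ and $r_e\le g_e/2$, as in Theorem 4. Then step 3 can be carried out exactly for $e=(u,v)$, using on average fewer than $342(\nu_u+\nu_v)$ auxiliary sub-events.*

*Proof.* Fix the candidate and drop the index $e$. All auxiliary draws are independent of the event under construction. We build four coins.

1. *A $g$-coin.* Read one sub-event. If it is light, return heads with probability $\alpha$. In all other cases return tails.
2. *An $r$-coin.* Run step 1 afresh for the $\nu_u+\nu_v-2$ neighbouring sub-collisions, and return heads if the candidate is vetoed. Each neighbour needs at most two draws on average.
3. *A coin with probability $z=r/(r+g)\le1/3$.* Repeatedly choose one of the first two coins with equal probability and flip it, until one shows heads. Return heads if it was the $r$-coin. This is the two-coin method [14]. On average it flips each coin $1/(r+g)\le1/g$ times.
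4. *A $t$-coin.* Huber's theorem with $c=2$ and $\epsilon=1/3$ gives a $2z$-coin from at most 57 $z$-coins on average. Draw $j\ge1$ with probability $2^{-j}$, and flip up to $j$ such coins, stopping at the first tails. Return heads if all $j$ show heads.

The last construction is a power series in the manner of ref. [15]. Its heads probability is

$$
\sum_{j\ge1}2^{-j}(2z)^j=\frac{z}{1-z}=\frac rg ,
$$

as required by (5). It uses $\sum_{i\ge0}z^i\le3/2$ of the $2z$-coins on average.

By (6), the mean number of $t$-coins needed for $e$ is at most

$$
(1-p_e)\sum_{n\ge0}ng^n=\frac{g(1-p_e)}{(1-g)^2}\le2g .
$$

Every call uses fresh randomness, so Wald's identity lets us multiply these bounds. The $r$-coin and the $g$-coin are each flipped at most $2g\cdot\frac32\cdot57/g=171$ times on average. The mean number of auxiliary sub-events is then at most $171\,[2(\nu_u+\nu_v-2)+1]$. $\square$

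The auxiliary generator calls can be amortized when there are finitely many pipes. Only the two loads and the light/heavy label of an auxiliary sub-event are needed. Store these in one list per pipe, and extend the lists on demand. Reread them from the start for each of $L$ successive nuclear events, and then discard them.

The lists are independent of the candidates, so each nuclear event has exactly the same distribution as before. If event $i$ uses $N_i$ entries of a list, the number generated is $\max_{i\le L}N_i$. The $N_i$ are identically distributed with finite mean, and for every $a>0$

$$
\frac1L\Big\langle\max_{i\le L}N_i\Big\rangle\le\frac aL+\big\langle\max\{N_1-a,0\}\big\rangle .
$$

Letting $L\to\infty$ and then $a\to\infty$ shows that the auxiliary cost per event tends to zero. By Theorem 1(c), the limiting cost is at most $1/(1-\alpha)\le2$ sub-events per sub-collision. Events within a group of $L$ are dependent, so statistical errors should be estimated from independent groups.
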